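# Which shapes can replace pullbacks in the construction of limits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity proved that an ∞-category in any ∞-cosmos has all κ-small limits if it has κ-small products and pullbacks. We show that pullbacks can be replaced by limits over any single κ-small category containing a cospan with no cone, and that this condition is necessary. The corresponding statement for higher-categorical shapes is false; we give a counterexample and identify the missing hypothesis. For idempotent complete ∞-categories we determine all classes of shapes that generate the κ-small limits, without assuming products.

## 1. Introduction

### Conventions

As in [RV], an *∞-category* is an object of an ∞-cosmos. Quasi-categories and ordinary categories, possibly large, are examples. We identify a category with its nerve.

Throughout, κ is an infinite regular cardinal. A simplicial set is *κ-small* if it has fewer than κ nondegenerate simplices. An ∞-category $A$ *has $X$-limits* if the diagonal $A\to A^X$ has a right adjoint. It is *κ-complete* if this holds for all κ-small $X$. It is *idempotent complete* if this holds for $X=\mathrm{Idem}$, the monoid $\{1,e\}$ with $e^2=e$.

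### Previous results

Our starting point is the following theorem.

**Theorem** (Riehl–Verity [RV, 6.3.9]; Lurie [HTT, 4.4.2.6] for quasi-categories). *An ∞-category with κ-small products and pullbacks is κ-complete.*

Particular substitutes for pullbacks are known, such as equalizers [HTT, §4.4.3] and totalizations [HA, 1.3.3.10]. Paré [Pa] determined which limits in ordinary categories can be built from pullbacks.

For an arbitrary class Φ of shapes, the limits constructible from Φ-limits are described by Albert–Kelly [AK] and, for quasi-categories, by Rezk's *regular closure* [Re]. These descriptions use a transfinite closure process in a presheaf category, and Rezk asks for methods of calculating the result. We determine when the result contains all κ-small shapes.

### New results

Call a category *Ore* if every cospan $b\to a\leftarrow c$ in it has a cone, that is, can be completed to a commutative square.

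**Theorem A.** *Let Φ be a class of κ-small ordinary categories. The following are equivalent.*

1. *Some $J\in\Phi$ is not Ore.*
2. *In every ∞-cosmos, every ∞-category with κ-small products and Φ-limits is κ-complete.*
3. *Every ordinary category with small products and Φ-limits has pullbacks.*

*When these hold, a functor between κ-complete ∞-categories that preserves κ-small products and Φ-limits preserves all κ-small limits.*

The Riehl–Verity theorem is the case $J=(\bullet\to\bullet\leftarrow\bullet)$. One can equally take any κ-small poset in which two elements have a common upper bound but no common lower bound. For $\kappa>\omega$ one can take the free monoid on two generators, or the three-element monoid consisting of the identity and the constant self-maps of $\{0,1\}$. There is no cofinality hypothesis and no hypothesis on the homotopy type of $J$.

Shapes with nondiscrete mapping spaces behave differently.

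**Theorem B.**

1. *Let $\kappa>\omega$, and let $J$ be a κ-small quasi-category containing a cospan $b\to a\leftarrow c$ with no cone. For an ∞-category $A$ with κ-small products and $J$-limits, the following are equivalent:*
   - *$A$ is κ-complete;*
   - *$A$ is idempotent complete;*
   - *$A$ has limits of shape $\mathrm{Map}_J(j,a)$ for every $j\in J$.*
2. *These conditions can fail. There are a countable quasi-category $J$ with homotopy category $\bullet\to\bullet\leftarrow\bullet$ and a quasi-category that has all small products and $J$-limits but does not have pullbacks.*

Next we drop the assumption of products and all restrictions on the shapes. Let Φ be any class of small simplicial sets, and write $hJ$ for the homotopy category of $J$. Let $\mathrm{Set}_\Phi$ be the smallest class of sets that

- contains the singletons and is closed under retracts, and
- contains $\operatorname{colim}F$ whenever $J\in\Phi$ and $F\colon (hJ)^{\rm op}\to\mathrm{Set}$ takes values in the class.

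Call a presheaf of sets *branching* if some element has two restrictions that have no common restriction.

**Theorem C.** *For any κ and Φ, the following are equivalent.*

1. *In every ∞-cosmos, every idempotent complete ∞-category with Φ-limits is κ-complete.*
2. *Every idempotent complete ordinary category with Φ-limits is κ-complete.*
3. *$\mathrm{Set}_\Phi$ contains all sets of cardinality $<\kappa$, and some $J\in\Phi$ admits a branching presheaf with values in $\mathrm{Set}_\Phi$.*

**Corollary D.** *No algorithm decides, given a finite simplicial set $J$, whether every idempotent complete ∞-category with finite products and $J$-limits has all finite limits.*

To my knowledge, these results are new already for quasi-categories. In §6 we also check that the class of shapes in their conclusions can be enlarged only by cofinality.

The main difficulty in Theorem A is that a non-Ore shape initially gives pullbacks only up to retracts, while the usual way of splitting an idempotent requires pullbacks. Theorem B(2) shows that this obstacle is real. We overcome it with an unstable form of the Eilenberg swindle. The initial observation, that such a cospan yields two disjoint subfunctors of a representable, also appears in Foltz's work on commutation of limits and colimits; see [BJLS, Lemma 2.2].

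## 2. Reduction to closure properties

Limits of shape $X$ in an ∞-cosmos $\mathcal K$ are colimits of shape $X^{\rm op}$ in $\mathcal K^{\rm co}$. **We prove all results in their dual form, for colimits.** Thus cospans become spans and presheaves on $hJ$ become covariant functors. We replace indexing simplicial sets by categorically equivalent quasi-categories when convenient.

Let $\Lambda$ be the poset $1\leftarrow0\to2$. Write $\mathcal P(X)$ for presheaves of spaces on $X$, $y$ for the Yoneda embedding, and $\Phi(X)\subseteq\mathcal P(X)$ for the closure of the representables under Φ-colimits. Subcategories are full and closed under equivalence.

Write $\Phi\vdash X$ if every subcategory of a presentable quasi-category that is closed under Φ-colimits is closed under $X$-colimits. We use two standard facts:

- The κ-small sets together with Λ yield every κ-small $X$ in this sense [HTT, 4.4.2.6–7].
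- Closure under Idem-colimits is the same as closure under retracts [HTT, §4.4.5].

**Lemma 2.1.** *Suppose $\Phi\vdash X$. In every ∞-cosmos, an ∞-category with Φ-colimits has $X$-colimits. A functor between such ∞-categories that preserves Φ-colimits preserves $X$-colimits.*

*Proof.* The terminal presheaf $\operatorname{colim}_Xy$ belongs to $\Phi(X)$. By definition, this means that $X$ is in the regular closure of Φ. Rezk [Re, §4] proves that both conclusions then hold for quasi-categories.

For a general ∞-cosmos, apply the representable characterization of adjunctions and exact squares [RV, 3.2.11] to $A\to A^X$. It says that $A$ has $X$-colimits if and only if every quasi-category $\mathrm{Fun}(T,A)$ has them and every precomposition functor preserves them. It also says that $f$ preserves $X$-colimits if and only if every $\mathrm{Fun}(T,f)$ does. The same applies to the shapes in Φ, so the general case follows. ∎

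**Lemma 2.2.** *Let $\mathcal D$ be a subcategory of a presentable quasi-category $\mathcal C$.*

(a) *Let $I\to J$ be a left fibration of small quasi-categories. If $\mathcal D$ is closed under $J$-colimits and under colimits indexed by the fibres, then it is closed under $I$-colimits.*

(b) *Suppose $s\colon X\to I$ and $p\colon I\to X$ satisfy $ps=\mathrm{id}$. For every $F\colon X\to\mathcal C$, the object $\operatorname{colim}_XF$ is a retract of $\operatorname{colim}_IFp$.*

*Proof.* For (a), left Kan extension along a cocartesian fibration is computed by colimits over the fibres [HTT, 4.3.3.10], and it does not change the colimit. For (b), the composite $\operatorname{colim}Fps\to\operatorname{colim}Fp\to\operatorname{colim}F$ is the identity. ∎

Call a span $b\leftarrow a\to c$ *separated* if no object receives morphisms from both $b$ and $c$.

**Lemma 2.3.** *A separated span $s\colon\Lambda\to I$ has a retraction $p\colon I\to\Lambda$. If $J$ contains a span with apex $a$ and no cocone, then $J_{a/}$ contains a separated span whose apex is initial.*

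*Proof.* Put $p(i)=1$ if there is a morphism $b\to i$, put $p(i)=2$ if there is a morphism $c\to i$, and put $p(i)=0$ otherwise. Separatedness makes this well defined and forces $p(a)=0$. The assignment is order preserving, so it defines a functor.

For the second assertion, regard the given span as a span in $J_{a/}$ with apex $\mathrm{id}_a$. An object receiving morphisms from both ends would give a cocone in $J$. ∎

## 3. Constructing pushouts

### 3.1. Two formulas

For a space $S$ and an object $V$ of a presentable quasi-category, let $S\otimes V$ be the colimit of the constant $S$-diagram at $V$. Given a span $X=(X_1\leftarrow X_0\to X_2)$ and spaces $S_1,S_2$, put
$$
\langle S_1,S_2\rangle X=P_1\amalg_{X_0}P_2,
\qquad
P_k=(S_k\otimes X_k)\amalg_{S_k\otimes X_0}X_0 .
$$
This construction preserves colimits in $X$, and $\langle *,*\rangle X$ is the pushout of $X$.

Applied to the Yoneda span in $\mathcal P(\Lambda)$, it gives the essentially unique presheaf $W$ with values $*,S_1,S_2$ at $0,1,2$. Consequently $\langle S_1,S_2\rangle X\simeq\widehat X(W)$, where $\widehat X$ is the colimit-preserving extension of $X$ to $\mathcal P(\Lambda)$.

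Let $s=(b\leftarrow a\to c)$ be a separated span in a small quasi-category $I$, with $a$ initial. Let $p$ be the retraction of Lemma 2.3. Let $K$ and $L$ be the homotopy types of $p^{-1}(1)$ and $p^{-1}(2)$; both are nonempty. Then
$$
T(X):=\operatorname{colim}_I Xp\simeq\langle K,L\rangle X, \tag{1}
$$
and the left Kan extension of $X$ along $s$ satisfies
$$
(s_!X)(i)\simeq\langle \mathrm{Map}_I(b,i),\mathrm{Map}_I(c,i)\rangle X. \tag{2}
$$

Indeed, the left sides are the values of $\widehat X$ on the presheaves $\operatorname{colim}_Iyp$ and $\mathrm{Map}_I(s-,i)$. The value of the first presheaf at $k\in\Lambda$ is the homotopy type of the subcategory $\{i:k\le p(i)\}$. Both presheaves are contractible at $0$, because $a$ is initial.

### 3.2. Pointed calculations

Let $\mathcal M$ be a pointed presentable quasi-category, with zero object $0$, coproduct $\vee$ and suspension Σ. Write $U\preceq V$ if $V\simeq U\vee U'$ for some $U'$. Define
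$$
\sigma_SV=\operatorname{cofib}(S\otimes V\to V).
$$
The functor $\sigma_S$ preserves colimits, $\sigma_\emptyset V=V$, and $\sigma_*V=0$.

**Lemma 3.1.** *If $r\colon V'\to V$ has a section, then $\Sigma V'\simeq\Sigma V\vee\operatorname{cofib}(r)$. In particular, for nonempty $S$,*
$$
S\otimes\Sigma V\simeq\Sigma(S\otimes V)\simeq\Sigma V\vee\sigma_SV .
$$

*Proof.* Let $j$ be the section and $Q$ its cofibre. In the Puppe sequence
$$
V\to V'\to Q\xrightarrow{\delta}\Sigma V\to\Sigma V',
$$
the last map has a retraction, so δ is null. Hence $\Sigma V'\simeq\operatorname{cofib}\delta\simeq\Sigma V\vee\Sigma Q$. The cofibre sequence $\operatorname{cofib}j\to\operatorname{cofib}(rj)\to\operatorname{cofib}r$ has zero middle term, so $\operatorname{cofib}r\simeq\Sigma Q$. ∎

The definition of $\langle S_1,S_2\rangle$ gives
$$
\begin{aligned}
\langle S_1,S_2\rangle(V=V=V)&\simeq V, &
\langle S_1,S_2\rangle(V\leftarrow0\to0)&\simeq S_1\otimes V,\\
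\langle S_1,S_2\rangle(0\leftarrow V=V)&\simeq\sigma_{S_1}V, &
\langle S_1,S_2\rangle(V=V\to0)&\simeq\sigma_{S_2}V .
\end{aligned}\tag{3}
$$
If $S_2$ is nonempty, we also have
$$
\langle S_1,S_2\rangle(W\xleftarrow{f}V\to0)\simeq(S_1\otimes\operatorname{cofib}f)\vee\sigma_{S_2}V. \tag{4}
$$
To see this, note that $V\to P_2=\sigma_{S_2}V$ is null, because $S_2\otimes V\to V$ has a section. The pushout is therefore $\operatorname{cofib}(V\to P_1)\vee P_2$, and $\operatorname{cofib}(V\to P_1)\simeq\operatorname{cofib}(S_1\otimes f)$.

### 3.3. The swindle

**Proposition 3.2.** *Let $\kappa>\omega$, and let $I$ be a κ-small quasi-category containing a separated span with initial apex. Let $\mathcal D$ be a subcategory of a presentable quasi-category $\mathcal C$, closed under κ-small coproducts and $I$-colimits. Then $\mathcal D$ is closed under retracts and pushouts.*

*Proof.* By Lemmas 2.2(b) and 2.3, the pushout of a span in $\mathcal D$ is a retract of an object of $\mathcal D$. So it suffices to treat retracts. Let $R$ be a retract of $Y\in\mathcal D$.

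Let $\mathcal M=(\mathcal C_{/R})_{\mathrm{id}_R/}$ be the pointed quasi-category of retraction diagrams $R\to V\to R$. Let $\mathcal E\subseteq\mathcal M$ consist of those with $V\in\mathcal D$. Then $Y\in\mathcal E$, and **we must show that $0\in\mathcal E$**.

The forgetful functor $\mathcal M\to\mathcal C$ preserves weakly contractible colimits [HTT, 1.2.13.8 and 4.4.2.9]. Since $I$ has an initial object, $\mathcal E$ is closed under $I$-colimits. In particular, the operation $T$ of (1) takes spans in $\mathcal E$ to objects of $\mathcal E$. All tensors, cofibres and wedges below are formed in $\mathcal M$.

*Step 1: summands that can be added to objects of $\mathcal E$.*

For $V\in\mathcal M$, let $V_+$ be $R\to R\amalg V\to R$, where the coproduct is taken in $\mathcal C$ and is pointed by its first summand. There is a natural cofibre sequence $0_+\to V_+\to V$. It follows that $\operatorname{cofib}(f_+)\simeq\operatorname{cofib}(f)$ for every map $f$ in $\mathcal M$.

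Let $z\colon V\to V$ be the zero map, whose cofibre is $V\vee\Sigma V$. Define
$$
G(V)=T(V_+\xleftarrow{z_+}V_+\to0).
$$
By (1) and (4),
$$
G(V)\simeq(K\otimes V)\vee(K\otimes\Sigma V)\vee\sigma_L(V_+). \tag{5}
$$

We claim that, for $U\in\mathcal E$ and any κ-small family of objects $V_\alpha\in\mathcal E$,
$$
U\vee\bigvee_\alpha G(V_\alpha)\in\mathcal E. \tag{6}
$$
The underlying object of $U\vee\bigvee_\alpha(V_\alpha)_+$ is $U\amalg\coprod_\alpha V_\alpha$, which lies in $\mathcal D$. Thus the wedge of the constant span at $U$ with the spans defining the $G(V_\alpha)$ is a span in $\mathcal E$. Applying $T$ proves (6).

*Step 2: for each $V\in\mathcal E$ and each κ-small space $S$, there is $V'\in\mathcal E$ with*
$$
\sigma_SG(V)\preceq G(V'). \tag{7}
$$

Let $\overline{\mathcal E}$ consist of the retracts in $\mathcal M$ of objects of $\mathcal E$. Since $K$ is nonempty, (5) shows that $V$ is a retract of $G(V)$. By (6) with $U=Y$, the class $\overline{\mathcal E}$ contains $G(V)$ for every $V\in\mathcal E$ and is closed under κ-small wedges.

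It is also closed under pushouts. Given a span $X$ in $\overline{\mathcal E}$, exhibit each $X_k$ as a retract of some $X'_k\in\mathcal E$. Make $X'$ a span using the composites $X'_0\to X_0\to X_k\to X'_k$. Since Λ is one-dimensional, the inclusions and retractions extend to maps of spans $X\to X'\to X$, whose composite is an equivalence. So $\operatorname{colim}X$ is a retract of $\operatorname{colim}X'$, which is a retract of $T(X')\in\mathcal E$.

Hence $\overline{\mathcal E}$ is closed under κ-small colimits. If $S$ is nonempty, choose $V'\in\mathcal E$ having $S\otimes G(V)$ as a retract. Lemma 3.1 and (5) give
$$
\sigma_SG(V)\preceq\Sigma(S\otimes G(V))\preceq\Sigma V'\preceq K\otimes\Sigma V'\preceq G(V').
$$
If $S$ is empty, take $V'=V$.

*Step 3: an absorbing object of $\mathcal E$.*

Choose an infinite cardinal $\mu<\kappa$ bounding the number of simplices of $I$. Let $\mathcal F$ be the family of spaces $\mathrm{Map}_I(b,i)$ and $\mathrm{Map}_I(c,i)$ for $i\in I$. It has at most μ members, each κ-small.

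Starting from $Y$ and iterating Step 2 countably many times, we obtain a set $\mathcal V$ of at most μ objects of $\mathcal E$ with two properties. It contains $Y$, and for every $V\in\mathcal V$ and $S\in\mathcal F$ it contains an object $V'$ satisfying (7). Put
$$
B=\bigvee_{(V,\alpha)\in\mathcal V\times\mu}G(V).
$$
Then $B\simeq\bigvee_{\mathbb N}B$, so $B$ absorbs each of its wedge summands. Explicitly, if $B\simeq N\vee N'$, then
$$
N\vee B\simeq N\vee\bigvee_{\mathbb N}(N\vee N')\simeq B. \tag{8}
$$

Fix $S\in\mathcal F$. The map $V\mapsto V'$ lifts to an injection $\mathcal V\times\mu\to\mathcal V\times\mu$, since $|\mathcal V|\le\mu$. Thus (7) gives $\sigma_SB\preceq B$, and (8) gives
$$
B\vee\sigma_SB\simeq B\qquad(S\in\mathcal F). \tag{9}
$$

To see that $B\in\mathcal E$, consider $U=T(Y\xleftarrow{0}Y=Y)\in\mathcal E$. This span is the wedge of $(Y\leftarrow0\to0)$ and $(0\leftarrow Y=Y)$. By (3), Lemma 3.1 and (5),
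$$
U\simeq(K\otimes Y)\vee\sigma_KY\preceq(K\otimes Y)\vee(K\otimes\Sigma Y)\preceq G(Y)\preceq B.
$$
Therefore $B\simeq U\vee B$, which lies in $\mathcal E$ by (6).

*Step 4: the zero object is an $I$-colimit of copies of $B$.*

Consider the span of projections
$$
X=(B\leftarrow B\vee B\to B)=(B=B\to0)\vee(0\leftarrow B=B).
$$
By (3), $\langle S_1,S_2\rangle X\simeq\sigma_{S_2}B\vee\sigma_{S_1}B$. In particular, $\operatorname{colim}X\simeq0$.

For each $i\in I$, at least one of $\mathrm{Map}_I(b,i)$ and $\mathrm{Map}_I(c,i)$ is empty. So (2) gives $(s_!X)(i)\simeq B\vee\sigma_SB$ for some $S\in\mathcal F$, and this is equivalent to $B$ by (9). Hence $s_!X$ is an $I$-diagram in $\mathcal E$, and
$$
0\simeq\operatorname{colim}_\Lambda X\simeq\operatorname{colim}_Is_!X\in\mathcal E .\qquad∎
$$

### 3.4. Sufficiency in Theorem A

Let $J$ be a κ-small ordinary category containing a span with apex $a$ and no cocone. Let $\mathcal D$ be closed under κ-small coproducts and $J$-colimits in a presentable quasi-category.

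The fibres of $I=J_{a/}\to J$ are κ-small sets. By Lemma 2.2(a), $\mathcal D$ is closed under $I$-colimits. By Lemma 2.3, $I$ contains a separated span with initial apex. If $\kappa>\omega$, Proposition 3.2 shows that $\mathcal D$ is closed under pushouts.

If $\kappa=\omega$, strings of nonidentity arrows in $I$ have bounded length. We can therefore prolong each leg of the span until its target is the source of no nonidentity arrow. The new span is still separated, and now $K=L=*$. By (1), $T(X)$ is the pushout of $X$, so again $\mathcal D$ is closed under pushouts.

In both cases $\mathcal D$ is closed under κ-small colimits. Lemma 2.1 gives (1)⇒(2) in Theorem A, together with the assertion about functors. ∎

## 4. Necessity and the general criterion

In the dual formulation, a functor $F\colon hJ\to\mathrm{Set}$ is branching precisely when its category of elements contains a separated span. If every span in $hJ$ has a cocone, then no such functor is branching. This applies in particular to discrete categories and to Idem.

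Let $\mathcal T$ be a class of sets containing the singletons. Let $\mathcal D(\mathcal T)$ be the category of triples $(S,S_1,S_2)$, where $S\in\mathcal T$ and $S_1,S_2$ are disjoint subsets of $S$. Morphisms are functions preserving both subsets.

**Lemma 4.1.** *The category $\mathcal D(\mathcal T)$ does not have pushouts. It has $J$-colimits if $\mathcal T$ is closed under $J$-colimits in $\mathrm{Set}$ and no functor $hJ\to\mathcal T$ is branching.*

*Proof.* The span $(*,*,\emptyset)\leftarrow(*,\emptyset,\emptyset)\to(*,\emptyset,*)$ has no cocone.

Let $(F,F_1,F_2)$ be a $J$-diagram in $\mathcal D(\mathcal T)$. As $F$ is not branching, any two objects in the same component of its category of elements map to a common object, by induction on the length of a zigzag. An element of some $F_1(j)$ and an element of some $F_2(j')$ cannot map to a common object. Thus the images of $F_1$ and $F_2$ in $\operatorname{colim}F$ are disjoint. With these two subsets, $\operatorname{colim}F$ is the required colimit. ∎

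**End of the proof of Theorem A.** The implication (2)⇒(3) is immediate. If (1) fails, then $\mathcal D(\mathrm{Set})$ has small coproducts and Φ-colimits but does not have pushouts. So (3) fails. ∎

For Theorem C we need a converse to Lemma 2.1. Rezk [Re, §4] proves one under the assumption that both existence and preservation of colimits are implied. We show that existence alone suffices, even for weighted colimits. The corresponding question for general enriched categories is recorded as open in [nL]; we treat only sets and spaces.

A *weight* is a presheaf ψ on a small quasi-category $A$. The ψ-colimit of $f\colon A\to\mathcal C$ is the colimit of $A_{/\psi}\to A\to\mathcal C$. Colimits of shape $A$ correspond to the terminal weight.

**Proposition 4.2.** *Let Φ be a class of weights and let $\psi\in\mathcal P(A)$. If every quasi-category with Φ-colimits has ψ-colimits, then $\psi\in\Phi(A)$. The same holds for ordinary categories and presheaves of sets.*

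*Proof.* The argument is the same in both settings. Let $B\subseteq\mathcal P(A)\times\Lambda$ be spanned by the objects $(ya,0)$ for $a\in A$ and by $b_k=(\psi,k)$ for $k=1,2$. Let $i\colon A\to B$ be the evident embedding. Then $i_!$ identifies $\mathcal P(A)$ with the presheaves on $B$ that are empty at $b_1$ and $b_2$. Since $i^*y(b_k)\simeq\psi$, we have counit maps $\varepsilon_k\colon i_!\psi\to y(b_k)$.

By hypothesis, $yi$ has a ψ-colimit in $\Phi(B)$. This is a reflection $\eta\colon i_!\psi\to M$ into $\Phi(B)$. Each $\varepsilon_k$ extends along η to a map $M\to y(b_k)$. There are no morphisms between $b_1$ and $b_2$, so $M$ is empty at both objects.

Thus $M$ is in the image of $i_!$. Since $i^*\varepsilon_1$ is an equivalence, the map $M\to y(b_1)$ lifts to $\rho\colon M\to i_!\psi$ with $\rho\eta\simeq\mathrm{id}$. Then $\eta\rho\eta\simeq\eta$, and the universal property of η gives $\eta\rho\simeq\mathrm{id}$. Hence $i_!\psi\in\Phi(B)$.

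The hypothesis also provides a reflection of ψ into $\Phi(A)$. Projecting $B$ to $\mathcal P(A)$ and reflecting therefore defines $r\colon B\to\Phi(A)$ with $ri\simeq y$. Its colimit-preserving extension $\widehat r\colon\mathcal P(B)\to\mathcal P(A)$ takes $\Phi(B)$ into $\Phi(A)$ and satisfies $\widehat r\,i_!\simeq\mathrm{id}$. So $\psi\in\Phi(A)$. ∎

**Proof of Theorem C.** The implication (1)⇒(2) is immediate.

(2)⇒(3). Let $S$ be a κ-small set. By the ordinary version of Proposition 4.2, the terminal object of $\mathrm{Set}^S$ is generated from representables by Φ-colimits and retracts. The disjoint union functor $\mathrm{Set}^S\to\mathrm{Set}$ preserves colimits and takes representables to singletons. Hence $S\in\mathrm{Set}_\Phi$.

If there were no branching functor as in (3), Lemma 4.1 would show that $\mathcal D(\mathrm{Set}_\Phi)$ has Φ-colimits and Idem-colimits but does not have pushouts. This contradicts (2).

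(3)⇒(1). Let $\mathcal D$ be closed under Φ-colimits and retracts in a presentable quasi-category. Let $\mathcal T$ be the class of sets $S$ such that $\mathcal D$ is closed under $S$-indexed coproducts. It contains the singletons, and it is closed under retracts by Lemma 2.2(b).

Let $J\in\Phi$ and $F\colon hJ\to\mathcal T$, and let $J_F\to J$ be the associated left fibration. By Lemma 2.2(a), $\mathcal D$ is closed under $J_F$-colimits. Choosing a vertex in each component exhibits the set $\operatorname{colim}F=\pi_0J_F$ as a retract of $J_F$. So $\operatorname{colim}F\in\mathcal T$ by Lemma 2.2(b).

It follows that $\mathrm{Set}_\Phi\subseteq\mathcal T$. In particular, $\mathcal D$ is closed under κ-small coproducts. Now take $F$ to be the branching functor supplied by (3). By Lemma 2.3, Λ is a retract of $J_F$, so $\mathcal D$ is closed under pushouts. Thus $\Phi\cup\{\mathrm{Idem}\}\vdash X$ for every κ-small $X$, and Lemma 2.1 applies. ∎

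**Proof of Theorem B(1).** The first condition implies the others, since Idem and the mapping spaces of $J$ are κ-small.

The functor $hJ(a,-)$ is branching and has κ-small values. So the second condition implies the first by Theorem C.

Finally, by Lemma 2.2(a), closure under $J$-colimits and all $\mathrm{Map}_J(a,j)$-colimits implies closure under $J_{a/}$-colimits. So the third condition implies the first by Lemma 2.3, Proposition 3.2 and Lemma 2.1. ∎

**Proof of Corollary D.** Given a finite presentation of a group Γ, compute a finite monoid presentation whose relations all have the form $xy=z$, with $x,y,z$ generators or $1$. This defines a finite simplicial set with one vertex $a$ and homotopy category Γ. Attach an edge $a\to b$ with $b$ a new vertex, and call the result $J_\Gamma$.

Let Φ consist of $J_\Gamma$ and the finite sets. Then $\mathrm{Set}_\Phi$ is the class of finite sets. A functor $F\colon hJ_\Gamma\to\mathrm{Set}$ is a Γ-set $F(a)$ together with an arbitrary function $F(a)\to F(b)$. It is branching exactly when that function is nonconstant on some orbit.

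Condition (3) of Theorem C therefore holds for $\kappa=\omega$ exactly when Γ has a proper subgroup of finite index. Bridson and Wilton [BW] proved that this property of finitely presented groups is undecidable. ∎

## 5. A higher-categorical counterexample

We prove Theorem B(2). Cohomology has rational coefficients, and all classes are homogeneous.

For each even $d\ge2$, let $K_d$ be a countable one-vertex Kan complex of type $K(\mathbb Z,d)$. Form the countable simplicial set
$$
J=\Lambda\vee\bigvee_dK_d,
$$
gluing at the vertex $0$ of Λ. Each $K_d$ is simply connected, so $hJ=\Lambda$. We may replace $J$ by an equivalent countable quasi-category at the end.

Consider the following property of a nonempty connected space $X$.

> **(P)** For every $m\ge1$ there is a class $f\in H^*(X)$ of even degree such that $f^m\ne0$ and $fx=0$ for every class $x$ of odd degree at most $m(|f|+1)$.

The point has (P), with $f=1$. The space $S^1\vee K_2$ has (P), with $f$ a generator in degree two. The circle does not have (P).

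**Lemma 5.1.** *Suppose $X$ has (P). Let $Y$ be a connected space that, for every even $d\ge2$, is a homotopy pushout*
$$
Y\simeq Q_d\amalg_XE_d,
$$
*where $X\to E_d\to K_d$ is a fibre sequence. Then $Y$ has (P).*

*Proof.* Fix $m\ge1$. Put $M=8m^2$, and choose $f\in H^*(X)$ witnessing (P) for $M$. Set
$$
e=|f|+1,\qquad d=4me,\qquad N=4m,\qquad E=E_d .
$$
Let $u\in H^d(E)$ be the pullback of the fundamental class of $K_d$.

The map $X\to E$ is a pullback of the path fibration of $K_d$. It is therefore orientable, and its fibre $K(\mathbb Z,d-1)$ is a rational homology $(d-1)$-sphere. We obtain a Gysin sequence of $H^*(E)$-modules
$$
H^{n-d}(E)\xrightarrow{u}H^n(E)\xrightarrow{\rho}H^n(X)\xrightarrow{\partial}H^{n-d+1}(E)\xrightarrow{u}H^{n+1}(E).
$$
Since $|f|-d+1<0$, there is a class $g\in H^{|f|}(E)$ with $\rho(g)=f$.

*Claim 1: $g^Nx=0$ for every $x\in H^*(E)$ of odd degree at most $Me$.*

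We have $\rho(gx)=f\rho(x)=0$. So $gx=ux'$ for a class $x'$ of the smaller odd degree $|x|-(d-|f|)$. Iterating gives $g^Nx=u^Nx^{(N)}$. Since $d-|f|>3me$,
$$
|x^{(N)}|<8m^2e-12m^2e<0.
$$
Thus $x^{(N)}=0$.

*Claim 2: $(ug^N)^m\ne0$.*

Suppose $z$ has even degree, $uz=0$, and $|z|+d\le Me$. Then $z=\partial x$ for a class $x$ of odd degree less than $Me$. Hence $gz=\pm\partial(fx)=0$.

The degree of $u^mg^{Nm}$ is $m(d+N|f|)\le Me$. If this class vanished, we could apply the preceding observation $m$ times, each time replacing a factor $u$ by $g$ and lowering the degree. We would obtain $g^{Nm+m}=0$, and so $f^{Nm+m}=0$. This contradicts $f^M\ne0$, because $Nm+m\le M$.

To finish, let $\bar u\in H^d(E,X)$ be the pullback of the fundamental class in $H^d(K_d,*)$. Let $h$ be the image of $\bar ug^N$ under
$$
H^*(E,X)\cong H^*(Y,Q_d)\longrightarrow H^*(Y).
$$
It has even degree and restricts to $ug^N$ on $E$, so $h^m\ne0$ by Claim 2. Also $m(|h|+1)\le Me$. If $x\in H^*(Y)$ has odd degree at most $m(|h|+1)$, then $hx$ is the image of $\bar u\,g^N(x|_E)$, which vanishes by Claim 1. So $h$ witnesses (P) for $m$. ∎

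**Proof of Theorem B(2).** Let $\mathcal D$ be the quasi-category of spaces all of whose components have (P). It is closed in spaces under small coproducts.

We show that it is closed under $J$-colimits. Let $X\colon J\to\mathcal D$ be a diagram, and let $Y$ be a component of its colimit in spaces. Restricting to the components of the $X_k$ that map to $Y$, we may assume that $Y$ is the whole colimit.

Decomposing the colimit according to the definition of $J$ [HTT, §§4.2.3, 4.4.2] exhibits $Y$ as the homotopy wide pushout of the maps
$$
X_0\to X_1,\qquad X_0\to X_2,\qquad X_0\to\operatorname{colim}_{K_d}X\quad(d=2,4,\dots).
$$
Here $\operatorname{colim}_{K_d}X$ is the total space of a fibration over $K_d$ with fibre $X_0$.

If $X_0$ is empty, then $Y=X_1\amalg X_2\in\mathcal D$. Otherwise choose a component $X'$ of $X_0$. Since $K_d$ is simply connected, $X'$ is the fibre of one component $E_d$ of that total space. Gluing in this component last gives $Y\simeq Q_d\amalg_{X'}E_d$. This holds for every $d$, so $Y$ has (P) by Lemma 5.1.

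Thus $\mathcal D$ has small coproducts and $J$-colimits. If it had pushouts, it would be cocomplete, hence idempotent complete, hence closed under retracts in spaces. But $S^1\notin\mathcal D$ is a retract of $S^1\vee K_2\in\mathcal D$. ∎

## 6. The conclusion is optimal

**Proposition 6.1.** *For a small quasi-category $X$, the following are equivalent.*

1. *There is a cofinal map $Y\to X$ with $Y$ a κ-small simplicial set.*
2. *In every ∞-cosmos, every ∞-category with κ-small colimits has $X$-colimits.*
3. *Every quasi-category with κ-small colimits has $X$-colimits.*

*Proof.* If (1) holds then $\{Y\}\vdash X$, and Lemma 2.1 gives (2). Clearly (2) implies (3).

Assume (3). By Proposition 4.2, the terminal presheaf on $X$ is generated from representables by κ-small colimits. We conclude by a standard cell argument.

Present $\mathcal P(X)$ by the contravariant model structure on simplicial sets over $X$ [HTT, 5.1.1.1]. Let $\mathcal Q$ be the class of presheaves represented by κ-small simplicial sets over $X$. It contains the representables and is closed under κ-small coproducts.

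Let $P_1\leftarrow P_0\to P_2$ be a span in $\mathcal Q$, with κ-small representatives $Y_k$. For $k=1,2$, construct a fibrant replacement $\widehat Y_k$ by attaching fillers of right horns, and represent $P_0\to P_k$ by a map $Y_0\to\widehat Y_k$ over $X$. Horns are finite, so this map lands in a subcomplex $Y'_k$ obtained from $Y_k$ by fewer than κ of these attachments. The double mapping cylinder of $Y'_1\leftarrow Y_0\to Y'_2$ is κ-small and represents the pushout.

Hence $\mathcal Q$ is closed under κ-small colimits and contains the terminal presheaf. A map $Y\to X$ represents the terminal presheaf exactly when it is cofinal [HTT, 4.1.2.5]. ∎
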